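\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ZZ}{\mathbb Z}
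\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bG}{\mathbf G}
\newcommand{\bU}{\mathbf U}

\title[A Springer theorem over semilocal rings]
{A Springer theorem for hermitian forms and reductive groups over semilocal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a semilocal ring and $L$ a Galois $R$-algebra of odd degree. We prove
that an Azumaya $R$-algebra with a symplectic involution or a quadratic pair has
an isotropic ideal of a given rank as soon as it has one over $L$. The same holds
for unitary involutions when the degree of $L$ is coprime to the index. The ring
is arbitrary: it may be singular or have finite residue fields, and $2$ need not
be invertible. These statements are the classical cases of a descent theorem for
parabolic subgroups of reductive group schemes of any type. The theorem also
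applies to \'etale algebras of odd rank whose monodromy group is solvable and has
no element of order four, for instance to cubic algebras. The proof uses traces
in the gerbe of regular conjugacy classes to descend a parabolic subgroup to an
inner twist of the group, and then shows that the twist is trivial.
\end{abstract}

\maketitle

\section{Introduction}

By Springer's theorem \cite{Sp}, a field extension of odd degree cannot make an
anisotropic quadratic form isotropic. For hermitian forms over an algebra with
involution of the first kind, the corresponding statement is known for quaternion
algebras \cite{PSS} and is open in general; see \cite{BQ} for a survey and
\cite{Ka} for the link with generic splitting. For unitary involutions it fails
unless the degree is related to the index \cite{PSS}. Nokhodkar
\cite[Cor.~8.5]{No} recently proved the statement for algebras of any index,
provided that the field extension is Galois, of odd degree coprime to the index.

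For quadratic forms, Springer's theorem is also known over rings. After work of
Panin and Rehmann \cite{PR}, Gille and Neher proved it for \'etale extensions and
for one-generated extensions of an arbitrary semilocal ring \cite{GN1}. In
\cite{GN2} they treat local--global rings, and also hermitian forms over a
quadratic \'etale algebra. The semilocal version is an ingredient of Tursunbaev's
proof of Colliot-Th\'el\`ene's conjecture on isotropy over regular rings
\cite{Tu}. For Azumaya algebras with involution over a semilocal ring containing
$1/2$, injectivity on Witt groups in odd degree is proved in \cite{BFP}. We know of
no earlier theorem over such rings that preserves anisotropy for algebras of
arbitrary index.

Here we extend Nokhodkar's theorem to all semilocal rings. At the same time we
allow reductive groups of every type and a larger class of extensions. Let $G$ be
a reductive group scheme over a connected semilocal ring $R$, and let $X$ be the
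scheme of its parabolic subgroups of a fixed type. Let $L$ be a finite \'etale
$R$-algebra of odd rank whose monodromy group $\Delta$ is solvable and has no
element of order $4$. Galois algebras of odd degree and cubic \'etale algebras are
examples. Our main result (Theorem~\ref{main}) is the implication
\[
 X(L)\neq\emptyset\ \Longrightarrow\ X(R)\neq\emptyset ,
\]
valid when the odd primes dividing $|\Delta|$ are admissible for $G$ in the sense
of Definition~\ref{adm}. For orthogonal and symplectic groups every odd prime is
admissible, and for unitary groups so is every odd prime not dividing the index.
This gives the theorem for involutions and hermitian forms
(Corollary~\ref{hermitian}). As an application, a flag scheme has a point over
$R$ whenever it has one over the Nagata ring $R(T)$ (Corollary~\ref{nagata}).

The argument of \cite{No} is tied to fields. It bounds the rank by restricting
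the form to the span of the components of an isotropic vector, and it decomposes
the form by using anisotropy. Over a semilocal ring that span need not be a
nonsingular summand, and an anisotropic form can be hyperbolic over every residue
field. We keep one idea from \cite[\S6]{No}: the $p$-th power of a semilinear
automorphism has a conjugacy class defined over the base. (This is also the norm
map of \cite{Ko}.) We choose the automorphism so that its $p$-th power is
regular. Over finite residue fields we take this power to be regular unipotent.
Regular conjugacy classes form a gerbe with commutative band, a fact familiar
from the theory of Higgs bundles \cite{DG,Ng}, so traces are available. They
produce a torsor $\eta$ over $R$ such that the twist of $X$ by $\eta$ has a point.
The use of Steinberg's section and of the cohomology of maximal tori at this step
is modelled on \cite{St,Se}. Next, a homotopy shows that $\eta$ is trivial over
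fields of characteristic zero. This replaces the Witt group argument of
\cite{No}. Finally, we may assume that $R$ is essentially smooth over $\ZZ$, and
then $\eta$ is trivial by a theorem of \v{C}esnavi\v{c}ius and Fedorov \cite{CF}.

We do not settle the problem for arbitrary extensions of odd degree, even over
fields; see Remark~\ref{limit}. Nor do we consider the singular quadratic forms
and non-even hermitian forms in characteristic $2$ that are allowed in \cite{No}.

\section{Preliminaries and conventions}

Base rings are commutative. A ring is \emph{semilocal} if it has finitely many
maximal ideals; it need not be noetherian. Such a ring is a finite product of
connected ones, so we let $R$ denote a connected semilocal ring. Unmarked tensor
products are over $R$. Galois algebras are finite \'etale and need not be
connected. The \emph{monodromy group} of a finite \'etale $R$-algebra is the
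image of $\pi_1(\Spec R)$ in the permutation group of a geometric fibre. For a
separable field extension it is the Galois group of the Galois closure.

Reductive group schemes have connected fibres. We call one \emph{simple} if it is
semisimple and its geometric fibres have connected Dynkin diagrams. For a
reductive $R$-group $G$, the scheme of parabolic subgroups is smooth and
projective over the finite \'etale scheme of types \cite[XXVI, \S3]{SGA3}. Its
fibre $X=\Par_t(G)$ over an $R$-point $t$ is a \emph{flag scheme} of $G$. We write
$gP$ for $gPg^{-1}$. The simply connected cover of the derived group of $G$ is a
product $\prod_i\Res_{R_i/R}G_i$, where $R_i$ is connected and finite \'etale over
$R$ and $G_i$ is simple and simply connected \cite[XXIV, 5.10]{SGA3}. Accordingly
\begin{equation}\label{product}
 X\simeq\prod_i\Res_{R_i/R}X_i ,
\end{equation}
with $X_i$ a flag scheme of $G_i$.

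\begin{definition}\label{adm}
A prime $p$ is \emph{admissible} for a simple simply connected $R$-group $G$ if it
is odd and the following conditions hold.
\begin{itemize}
\item In type $A$, the group $G$ is split by a finite \'etale $R$-algebra of rank
prime to $p$.
\item In type $D_4$, the group $G$ becomes an inner form over a finite \'etale
$R$-algebra of rank prime to $p$. This is automatic if $p\ne3$.
\item In types $G_2,F_4,E_6,E_7$ we have $p\neq3$, and in type $E_8$ we have
$p\neq3,5$.
\end{itemize}
A prime is admissible for a reductive group if it is admissible for each $G_i$.
A finite \'etale $R$-algebra is \emph{admissible} for $G$ if it has odd rank, its
monodromy group $\Delta$ is solvable and has no element of order $4$, and every
odd prime dividing $|\Delta|$ is admissible for $G$.
\end{definition}

An admissible prime remains admissible after base change. A simple simply
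connected group of type $A$ has the form $\SU(A,\sigma)$, where $A$ is an Azumaya
algebra over a quadratic \'etale $R$-algebra $Z$, possibly split, and $\sigma$ is
a unitary involution \cite{CaF}. The first condition above is then related to the
index as follows.

\begin{lemma}\label{typeA}
If $A$ is Brauer equivalent to an Azumaya $Z$-algebra $D$ of constant degree $d$,
then $\SU(A,\sigma)$ is split by a finite \'etale $R$-algebra of rank $2d$.
\end{lemma}

\begin{proof}
Over each residue field of $Z$, the algebra $D$ has an element with separable
reduced characteristic polynomial. This follows from density if the field is
infinite, and from the use of a companion matrix if it is finite. Lift these
elements to $x\in D$. Then $R'=Z[x]$ is \'etale of rank $d$ over $Z$ and splits
$D$. Hence $A\otimes R'$ is a product of two matrix algebras exchanged by the
involution, and $\SU(A,\sigma)_{R'}$ is split.
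\end{proof}

We shall use the following known results.

\begin{theorem}\label{known}
Let $F$ be a field of characteristic zero and $H$ a reductive $F$-group.
\begin{enumerate}
\item[(a)] Every $H$-torsor over $\mathbb A^1_F$ comes from $F$ \textup{\cite{RR}}.
\item[(b)] An $H$-torsor over $F$ that is trivial over $F((\pi))$ is trivial
\textup{\cite{Fl}}.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{CF}, main theorem]\label{GS}
Let $R$ be a semilocalization of a domain that is smooth over $\ZZ$. Let $H$ be a
simple $R$-group with a proper parabolic subgroup. An $H$-torsor over $R$ that is
trivial over the fraction field is trivial.
\end{theorem}

A section of a semisimple group of rank $r$ is \emph{regular} if its centralizer
has dimension $r$ in every geometric fibre. It need not be semisimple. Regular
sections are the points of an open subscheme $G^{\reg}$.

\begin{theorem}[{\cite[Thms.~1.2--1.5]{St}, \cite[\S\S3--5]{Lee}}]\label{steinberg}
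Let $G_0$ be a split simply connected semisimple $\ZZ$-group of rank $r$. Its
adjoint quotient is a morphism $\chi:G_0\to\mathbb A^r$ whose formation commutes
with base change. The restriction $G_0^{\reg}\to\mathbb A^r$ is smooth and has a
section, and each of its geometric fibres is one conjugacy class. In each fibre
over $\ZZ$, the complement of $G_0^{\reg}$ has codimension $3$.
\end{theorem}

\section{Reduction of the problem}

We first reduce to extensions of prime degree. For an odd prime $p$, we view the
dihedral group of order $2p$ as the group of permutations $x\mapsto\pm x+a$ of
$\ZZ/p$.

\begin{lemma}\label{chain}
Let $\Delta$ be a finite solvable group with no element of order $4$, and let
$\Delta_0$ be a Sylow $2$-subgroup. There is a chain
$\Delta_0\subset\Delta_1\subset\dots\subset\Delta_l=\Delta$ such that each index
$[\Delta_{i+1}:\Delta_i]$ is an odd prime $p_i$ and $\Delta_{i+1}$ acts on
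$\Delta_{i+1}/\Delta_i$ through a subgroup of the dihedral group of order $2p_i$.
\end{lemma}

\begin{proof}
Assume $\Delta\neq\Delta_0$. Let $N\ne1$ be the smallest normal subgroup such that
$\Delta/N$ is a $2$-group. Then $N^{\mathrm{ab}}$ is nontrivial, and it has odd
order by the minimality of $N$. Let $p$ be a prime dividing this order. The group
$\Delta/N$ is a quotient of $\Delta_0$, so it is elementary abelian. Its action on
$N^{\mathrm{ab}}\otimes_\ZZ\ZZ/p$ is therefore diagonalizable, with eigenvalues
$\pm1$. Thus $N$ has a subgroup $N'$ of index $p$ that is normal in $\Delta$, and
$\Delta$ acts on $N/N'$ by $\pm1$. The subgroup $N'\Delta_0$ has index $p$, and
$\Delta$ acts on its cosets by maps $x\mapsto\pm x+a$. Apply induction to
$N'\Delta_0$.
\end{proof}

This leads to the following situation, which is in force until the end of
Section~\ref{sec:descent}.

\begin{setting}\label{setting}
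The group $G$ is simple and simply connected over $R$, with adjoint group $H$ and
split form $G_0$. The prime $p$ is admissible for $G$, and $X=\Par_t(G)$
parametrizes proper parabolic subgroups. The dihedral group $\Gamma$ of order $2p$
is generated by reflections $\tau,\tau'$, and $\rho=\tau\tau'$. We are given a
$\Gamma$-Galois $R$-algebra $S$, and we put
\[
 L=S^{\langle\tau\rangle},\qquad K=S^{\langle\rho\rangle},
 \qquad\text{so that } S=L\otimes K .
\]
We are given a point $P\in X(L)$. Finally, $R'$ is a finite \'etale $R$-algebra of
rank $m$ prime to $p$, with a homomorphism $K\to R'$, such that $G_{R'}$ is an
inner form, and is split if $G$ has type $A$.
\end{setting}

The algebra $R'$ always exists. In types $A$ and $D_4$, take the algebra of
Definition~\ref{adm} and tensor it with $K$. In the other types do the same with a
quadratic \'etale algebra over which $G$ is inner. The case of a cyclic algebra $L$
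is the case $K=R\times R$.

\begin{proposition}\label{versal}
The data of Setting~\ref{setting} arise by base change from data of the same kind
over a semilocalization $R_0$ of a domain that is smooth over $\ZZ$.
\end{proposition}

\begin{proof}
The triple $(G,S,R')$ corresponds to a torsor under the smooth affine $\ZZ$-group
$M=\Aut(G_0)\times\Gamma\times\mathfrak S_m$. Embed $M$ in some $\GL_N$. As $M$ is
an extension of a finite constant group by a reductive group, $Y_0=\GL_N/M$ is an
affine scheme \cite[\S9]{Al}. It is smooth over $\ZZ$, because $\GL_N$ is a smooth
cover of it. Since $H^1(R,\GL_N)$ is trivial, our torsor is the pullback of
$\GL_N\to Y_0$ along a morphism $\Spec R\to Y_0$. We keep the letters
$G,S,L,K,R'$ for the resulting objects over $Y_0$.

Let $Y_1\to Y_0$ be the scheme of types of $G$, and let $X\to Y_1$ be the universal
flag scheme. Let $\mathcal I$ be $\Isom(G_0,G)$ in type $A$. In the other types let
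it be the finite \'etale quotient of $\Isom(G_0,G)$ by the inner automorphisms.
The scheme
\[
 Y=\Res_{L/Y_1}(X)\times_{Y_1}\Res_{R'/Y_1}(\mathcal I\times\Spec K)
\]
is smooth and quasi-projective over $\ZZ$. The type $t$, the point $P$ and the
conditions on $R'$ lift $\Spec R\to Y_0$ to a morphism $\Spec R\to Y$. Its image
lies in one connected component of $Y$. The images of the finitely many closed
points of $\Spec R$ lie in an affine open subset of that component. Take for $R_0$
the semilocal ring of this open subset at those points. The prime $p$ is
admissible over $R_0$ because $\mathcal I$ has a point over the algebra $R'$.
\end{proof}

\section{Regular elements, centralizers, and traces}

Inversion on $G$ commutes with conjugation, so we may twist $G$ by the quadratic
algebra $K$. The result is the $H$-scheme $V$ given on $R$-algebras $B$ by
\[
 V(B)=\{v\in G(B\otimes K):\tau(v)=v^{-1}\}.
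\]
We have $V_K=G_K$. Twisting $G^{\reg}$ and the adjoint quotient of $G$ in the same
way gives an open subscheme $V^{\reg}$ and an $H$-invariant morphism
$\chi:V\to\fc$ to an affine $R$-scheme.

Let $\cR$ be the quotient stack $[V^{\reg}/H]$. An object of $\cR(B)$ is a pair
$x=(\cE,v)$, where $\cE$ is an $H$-torsor over $B$ and $v$ is a section of the
twist ${}^{\cE}V^{\reg}$. It lies above the point $\chi(v)\in\fc(B)$. We write
$(1,v)$ when $\cE$ is the trivial torsor.

\begin{lemma}\label{gerbe}
\textup{(a)} The stack $\cR$ is an fppf gerbe over $\fc$, banded by a commutative
group sheaf $J$.

\textup{(b)} An automorphism of $(\cE,v)$ fixes every parabolic subgroup of
${}^{\cE}G$ that contains $v$ after extension to $K$.
\end{lemma}

\begin{proof}
Both statements are local and stable under base change. We may thus assume that
$V=G=G_0$ over $\ZZ$. Let $d=\dim G$ and let $r$ be the rank. By
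Theorem~\ref{steinberg}, the morphism
\[
 H\times G^{\reg}\longrightarrow G^{\reg}\times_{\fc}G^{\reg},
 \qquad (h,v)\longmapsto(hvh^{-1},v),
\]
is surjective. Its source and target are smooth over $\ZZ$, of relative dimensions
$2d$ and $2d-r$, and its fibres have dimension $r$. It is therefore faithfully flat.
Since $G^{\reg}\to\fc$ has a section, $\cR$ is a gerbe over $\fc$. Restricting to
the diagonal, we see that the universal centralizer $I\subset H\times G^{\reg}$ is
flat over $G^{\reg}$. Its generic fibre is a maximal torus. The commutator map of
$I$ is trivial on this fibre, so it is trivial by flatness. This proves (a).

For (b) we may assume that the parabolic subgroup is a standard one, say $P_0$.
The scheme $P_0\cap G^{\reg}$ is integral. Its generic point is regular semisimple
and lies in a maximal torus of $P_0$, so its centralizer normalizes $P_0$. By
flatness, the whole restriction of $I$ to $P_0\cap G^{\reg}$ lies in the closed
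subgroup of $H$ normalizing $P_0$.
\end{proof}

For $x=(\cE,v)\in\cR(B)$, let $X_x\subset{}^{\cE}X(B)$ be the set of parabolic
subgroups of type $t$ that contain $v$ after extension to $K$.

\begin{corollary}\label{transport}
For objects $x,y\in\cR(B)$ above the same point of $\fc(B)$ there is a canonical
bijection $\theta_{y,x}:X_x\to X_y$. These bijections are compatible with
composition and base change. Any isomorphism $x\to y$ induces $\theta_{y,x}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{gerbe}(a), the objects $x$ and $y$ are isomorphic over an fppf cover.
By Lemma~\ref{gerbe}(b), the image of an element of $X_x$ under a local isomorphism
does not depend on the isomorphism. Hence these images descend to $B$. The other
assertions can be checked locally, where they are clear.
\end{proof}

Over $R'$ we have $V=G$, and there is an $H$-torsor $\cE_0$ with
${}^{\cE_0}G\simeq G_0$. In type $A$ we take $\cE_0$ to be trivial. The section in
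Theorem~\ref{steinberg} then defines an object $s$ of $\cR$ over $\fc_{R'}$. Recall
that two objects of a gerbe banded by $J$ differ by a class in $H^1(\,\cdot\,,J)$,
which vanishes exactly when they are isomorphic. Let $W$ be the Weyl group of
$G_0$, and let $e$ be the largest divisor of $|W|$ prime to $p$.

\begin{lemma}\label{exponent}
Let $k$ be a field over $R'$, let $v\in G(k)$ be regular semisimple, and put
$c=\chi(v)$. The difference of $(1,v)$ and $s(c)$ in $H^1(k,J_c)$ is killed by $e$.
\end{lemma}

\begin{proof}
In type $A$, both objects are given by regular matrices in $\SL_l(k)$ with the same
characteristic polynomial. These are conjugate under $\GL_l(k)$, so the difference
is zero.

In the other types we show that $e$ kills all of $H^1(k,J_c)$. The group $J_c$ is a
maximal torus of $H_k$. Since $H_k$ is an inner form, the absolute Galois group of
$k$ acts on the root lattice $\Lambda$ through $W$. So $|W|$ kills $H^1(k,J_c)$, and
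it remains to exclude $p$-torsion. By restriction and corestriction, we may assume
that the action is through a $p$-subgroup of $W$.

We claim that $\Lambda\otimes_\ZZ\ZZ_{(p)}$ has a basis permuted by a Sylow
$p$-subgroup of $W$. In types $B_r,C_r,D_r$ this module is $\ZZ_{(p)}^r$, and
$\mathfrak S_r$ contains a Sylow $p$-subgroup. In the exceptional types, the
admissible primes dividing $|W|$ are $5$ for $E_6$, $5$ and $7$ for $E_7$, and $7$
for $E_8$. Each divides $|W|$ exactly once. The lattice $\Lambda$ has a root
sublattice of index $2$, of type $A_5+A_1$, $A_7$ and $D_8$ respectively, whose Weyl
group contains a $p$-cycle. The type $D_8$ has been treated. For $A_l$ with
$l\geq p$, the cycle $(1\,2\,\dots\,p)$ permutes the basis
$\varepsilon_i-\varepsilon_{l+1}$, $1\le i\le l$. This proves the claim.

It follows that multiplication on $J_c$ by some integer prime to $p$ factors
through a quasi-trivial torus. By Hilbert's Theorem~90, this integer kills
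$H^1(k,J_c)$.
\end{proof}

Let $B$ be an $R$-algebra. We call $v\in V^{\reg}(B\otimes L)$ \emph{balanced} if
$\chi(v)$ lies in the subset $\fc(B)$ of $\fc(B\otimes L)$.

\begin{proposition}\label{trace}
One can attach to every balanced $v\in V^{\reg}(B\otimes L)$ an isomorphism class
$y(v)$ of objects of $\cR(B)$ above $\chi(v)$, with underlying torsor
$\eta(v)\in H^1(B,H)$, so that the following hold.
\begin{enumerate}
\item[(a)] The formation of $y(v)$ commutes with homomorphisms of $R$-algebras
$B\to B'$.
\item[(b)] If $B=k$ is a field and $v$ is the image of a regular semisimple element
of $V(k)$, then $\eta(v)$ is trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an injective resolution $J\to I^0\to I^1\to I^2\to\cdots$, with differential
$\partial$, on a big fppf site of $\fc$. By the classification of gerbes with
commutative band \cite[IV, \S3.4]{Gi}, there is a cocycle $\alpha\in I^2(\fc)$ such
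that $\cR$ is equivalent to the following gerbe. Its objects over a $\fc$-scheme
$Y$ are the sections $u\in I^1(Y)$ with $\partial u=\alpha|_Y$. Its morphisms
$u\to u'$ are the sections $f\in I^0(Y)$ with $\partial f=u'-u$. We fix such an
equivalence.

Every abelian sheaf has trace maps along finite \'etale covers. They commute with
morphisms of sheaves and with base change, and the trace of a section pulled back
from the base is that section multiplied by the degree. Since $p$ is prime to
$me$, we can fix integers $a,b$ with
\[
 ap+bm=1,\qquad e\mid b .
\]
Given $v$, regard $\Spec B$ as a $\fc$-scheme through $c=\chi(v)$. Let
$u_1\in I^1(B\otimes L)$ represent $(1,v)$, and let $u_2\in I^1(B\otimes R')$
represent $s(c)$. Put
\[
 u=a\Tr_{L/R}(u_1)+b\Tr_{R'/R}(u_2)\in I^1(B).
\]
Then $\partial u=(ap+bm)\alpha=\alpha$. The class of $u$ modulo $\partial I^0(B)$
does not depend on the choice of $u_1$ and $u_2$. It defines $y(v)$, and (a) is
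clear.

In case (b), let $u_0\in I^1(k)$ represent $(1,v)$ over $k$. Then
\[
 u-u_0=a\Tr_{L/R}(u_1-u_0)+b\Tr_{R'/R}(u_2-u_0).
\]
The section $u_1-u_0$ is a coboundary. So is $e(u_2-u_0)$, by
Lemma~\ref{exponent} applied to the factors of $k\otimes R'$. Hence $y(v)$ is the
class of $(1,v)$, and $\eta(v)$ is trivial.
\end{proof}

\section{Semilinear automorphisms and regular norms}

We now construct balanced elements. Put $\bG=\Res_{S/R}(G_S)$, so that
$\bG(B)=G(B\otimes S)$. The group $\bG(B)\rtimes\Gamma$ acts on $X(B\otimes S)$.
For $g\in\bG(B)$, consider in this group the product of two elements of order two
\[
 T_g=\tau\cdot g\tau'g^{-1}=w\rho,\qquad\text{where } w=\tau(g)\rho(g)^{-1}.
\]
Its $p$-th power is
\begin{equation}\label{word}
 C(g)=T_g^{\,p}=\prod_{i=0}^{p-1}(\rho^i\tau)(g)\cdot\rho^{i+1}(g)^{-1}
 \in G(B\otimes S),
\end{equation}
with the factors taken in the order of increasing $i$. Each conjugate $\gamma(g)$,
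$\gamma\in\Gamma$, occurs exactly once in this word.

Since $p$ is odd, $\tau'=\delta\tau\delta^{-1}$ for some $\delta\in\Gamma$. The
point $P\in X(S)$ is fixed by $\tau$, so $Q=\delta(P)$ is fixed by $\tau'$.

\begin{lemma}\label{basic}
\textup{(a)} We have $C(g)\in V(B\otimes L)$ and $w\rho(C(g))w^{-1}=C(g)$. If $C(g)$
is regular, it is balanced.

\textup{(b)} If $gQ=P$, then $P$ contains $C(g)$ and $w\rho(P)=P$.

\textup{(c)} If $z\in G(B\otimes K)$, then $C(z)=(\tau(z)z^{-1})^p$ lies in $V(B)$.
\end{lemma}

\begin{proof}
We have $\tau T_g\tau^{-1}=T_g^{-1}$, so $\tau(C(g))=C(g)^{-1}$. As $S=L\otimes K$,
this says that $C(g)\in V(B\otimes L)$. The second formula says that $T_g$ commutes
with $T_g^{\,p}$. The identification $V(B\otimes S)=G(B\otimes S)$ commutes with
$\rho$, because $\rho$ is $K$-linear. Hence $\chi(C(g))\in\fc(B\otimes L)$ is fixed
by $\rho$ as well as by $\tau$, and it lies in $\fc(B)$. This proves (a).

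In (b), both $\tau$ and $g\tau'g^{-1}$ fix $P$. So do $T_g$ and $C(g)$, and $P$ is
its own normalizer. Part (c) follows from $\rho(z)=z$.
\end{proof}

Choose a parabolic subgroup $P^-$ of $G_S$ opposite to $P_S$. Let
$\bU^+,\bU^-\subset\bG$ be the Weil restrictions of the unipotent radicals of $P_S$
and $P^-$. As schemes they are isomorphic to vector bundles
\cite[XXVI, \S\S2 and 4]{SGA3}. Since $G$ is simple and $P$ is proper, they generate
$\bG$ in every geometric fibre. Let $E(B)$ be the subgroup of $\bG(B)$ generated by
$\bU^+(B)$ and $\bU^-(B)$. We need three properties of these groups.
\begin{enumerate}
\item If $k$ is an infinite field, then $E(k)$ is Zariski dense in $\bG_k$, because
$\bU^\pm(k)$ is dense in $\bU^\pm_k$.
\item If $k$ is a finite field, then $E(k)=\bG(k)$. Indeed, the group of rational
points of a simple simply connected group over a finite field is generated by the
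unipotent radicals of its Borel subgroups \cite{StL}, hence by those of two
opposite proper parabolic subgroups \cite[Prop.~6.2(v)]{BT}.
\item The map $E(R)\to\prod_kE(k)$, where $k$ runs over the residue fields at the
maximal ideals of $R$, is surjective. This follows from the Chinese remainder
theorem applied to $\bU^\pm$.
\end{enumerate}

\begin{proposition}\label{regular}
There is $g\in E(R)$ such that $gQ=P$ and $C(g)$ is regular.
\end{proposition}

\begin{proof}
Let $O\subset\bG$ be the open subscheme of those $g$ for which $gQ$ is opposite to
$P^-$. The parabolic subgroups opposite to $P^-$ form a torsor under its unipotent
radical. Hence there is a unique morphism $u:O\to\bU^-$ with $u(g)gQ=P$. Let
$O'\subset O$ be the open subscheme on which $C(u(g)g)$ is regular. It suffices to
find a point of $E(R)\cap O'(R)$. By (3), it suffices to find a point of
$E(k)\cap O'(k)$ for each residue field $k$. By (1) and (2), it is enough to prove
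that $O'(k)\neq\emptyset$ whenever $k$ is a finite or algebraically closed field
over $R$.

We may thus assume that $R=k$ is such a field. Then $G$ has a Borel subgroup. Let
$N$ be its unipotent radical, and let $P_0\in X(k)$ be the parabolic subgroup of type
$t$ containing this Borel subgroup. Choose $h\in G(L)$ with $hP_0=P$. Then
$h'=\delta(h)$ is fixed by $\tau'$ and $h'P_0=Q$. For $n\in N(S)$ put
$g=hnh'^{-1}$. We have $gQ=P$ and $T_g=hT_nh^{-1}$, so $C(g)=hC(n)h^{-1}$. It
remains to choose $n$ so that $C(n)$ is regular.

Let $\phi:N\to\overline N$ be the quotient by the product of the root groups of the
nonsimple positive roots. The group $\overline N$ is a vector group, which over
$\bar k$ is the sum of the lines attached to the simple roots. By
\cite[Lemma~3.2]{St}, an element of $N(\bar k)$ is regular if all components of its
image under $\phi$ are nonzero. The Galois group permutes the lines, so there is
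$\xi\in\overline N(k)$ with all components nonzero.

Choose $\omega\in K$ such that $\tau(\omega)-\omega$ is a unit, and
$\lambda\in S$ with $\Tr_{S/K}(\lambda)=\omega$. The kernel of $\phi$ is a split
unipotent group, so there is $n\in N(S)$ with $\phi(n)=\xi\otimes\lambda$. By
\eqref{word},
\[
 \phi(C(n))=\xi\otimes\sum_{i=0}^{p-1}\bigl(\rho^i\tau(\lambda)-\rho^{i+1}(\lambda)\bigr)
 =\xi\otimes(\tau(\omega)-\omega).
\]
Hence $C(n)$ is regular.
\end{proof}

\section{Descent of parabolic subgroups}\label{sec:descent}

Fix $g$ as in Proposition~\ref{regular}. The element $C=C(g)$ is balanced by
Lemma~\ref{basic}(a). Proposition~\ref{trace} gives an object $y=y(C)$ of $\cR(R)$
with underlying torsor $\eta=\eta(C)$. We show that $P$ descends after twisting by
$\eta$, and then that $\eta$ is trivial over fields of characteristic zero.

\begin{proposition}\label{descent}
The twisted flag scheme ${}^{\eta}X$ has an $R$-point.
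\end{proposition}

\begin{proof}
Put $x=(1,C)\in\cR(L)$. By Lemma~\ref{basic}(b), $P\in X_x$. Corollary~\ref{transport}
gives a point $P_1=\theta_{y,x}(P)$ of ${}^\eta X(L)$. Its image in ${}^\eta X(S)$ is
fixed by $\tau$. By Lemma~\ref{basic}, the element $w$ defines an isomorphism
$\rho(x)\to x$ over $S$ that carries $\rho(P)$ to $P$. Since $y$ is defined over $R$,
\[
 \rho(P_1)=\theta_{y,\rho(x)}(\rho(P))
 =\theta_{y,x}\bigl(\theta_{x,\rho(x)}(\rho(P))\bigr)=\theta_{y,x}(P)=P_1 .
\]
Thus $P_1$ is fixed by $\Gamma$, and it comes from ${}^\eta X(R)$.
\end{proof}

\begin{proposition}\label{homotopy}
The torsor $\eta$ is trivial over every field $F$ of characteristic zero that is an
$R$-algebra.
\end{proposition}

\begin{proof}
For $l$ large, the multiplication map
\[
 \mu_0:Y=(\bU^+\times\bU^-)_F^{\,l}\longrightarrow\bG_F
\]
is dominant and $g\in\mu_0(Y(F))$. The variety $Y$ is an affine space, and $\mu_0$ is
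smooth on a dense open subset $Y^\circ$. Define
\[
 \mu:Y\times Y\longrightarrow\bG_F,\qquad \mu(q,q')=\mu_0(q)\mu_0(q')^{-1}.
\]
This map is smooth at $(q,q')$ as soon as $q$ or $q'$ lies in $Y^\circ$. So it is
smooth outside a closed subset of codimension at least $2$.

Let $\Sigma\subset Y\times Y$ be the closed subset where $C\circ\mu$ is not regular.
Over $\bar F$ we have $\bG=G^{2p}$. By \eqref{word}, each component of the map
$C(\,\cdot\,)$ is a word in which every variable occurs once, with exponent $\pm1$.
Such a word defines a smooth map $G^{2p}\to G$. By Theorem~\ref{steinberg}, $\Sigma$
therefore has codimension at least $2$.

Let $\Omega=F((\pi))$. For $q\in Y^\circ(F)$, the map $\mu$ is smooth at $(q,q)$ and
sends this point to $1$. By the implicit function theorem, the image of
$(Y\times Y)(\Omega)$ contains a $\pi$-adic neighbourhood of $1$ in $\bG(\Omega)$.
This neighbourhood meets the smooth connected subgroup $\Res_{K/R}(G_K)_\Omega$ in a
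Zariski dense set. The map $z\mapsto(\tau(z)z^{-1})^p$ from that subgroup to
$V_\Omega$ is dominant, since geometrically it is
$(z_1,z_2)\mapsto(z_2z_1^{-1})^p$. Hence there is $q_0\in(Y\times Y)(\Omega)$ such
that $z=\mu(q_0)$ lies in $G(\Omega\otimes K)$ and $C(z)$ is regular semisimple. By
Lemma~\ref{basic}(c) and Proposition~\ref{trace}(b), the torsor $\eta(C(z))$ is
trivial.

Choose also $q_1\in(Y\times Y)(F)$ with $\mu(q_1)=g$. Neither $q_0$ nor $q_1$ lies in
$\Sigma$. The lines joining $q_0$ or $q_1$ to a point of $\Sigma$ sweep out a subset of
dimension at most $\dim\Sigma+1<\dim(Y\times Y)$. So there is a third $\Omega$-point
$q_2$ such that the lines $q_0q_2$ and $q_1q_2$ both avoid $\Sigma$. On each of these
lines, $C\circ\mu$ is a balanced element over the coordinate ring, and
Proposition~\ref{trace} gives an $H$-torsor over $\mathbb A^1_\Omega$. This torsor is
constant by Theorem~\ref{known}(a). Using Proposition~\ref{trace}(a), we obtain
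\[
 \eta_\Omega=\eta\bigl(C(\mu(q_1))\bigr)=\eta\bigl(C(\mu(q_2))\bigr)
 =\eta\bigl(C(z)\bigr)=1 .
\]
By Theorem~\ref{known}(b), $\eta_F$ is trivial.
\end{proof}

\section{The main result}

\begin{theorem}\label{prime}
In Setting~\ref{setting} we have $X(R)\neq\emptyset$.
\end{theorem}

\begin{proof}
By Proposition~\ref{versal}, we may assume that $R$ is a semilocalization of a domain
smooth over $\ZZ$. Its fraction field $F$ has characteristic zero. Let $\eta$ be the
torsor of Section~\ref{sec:descent}. By Proposition~\ref{descent}, the simple group
${}^\eta H$ has a proper parabolic subgroup. The scheme $\eta$ is also a torsor under
${}^\eta H$, and it has an $F$-point by Proposition~\ref{homotopy}. By
Theorem~\ref{GS} it has an $R$-point. Hence $X\simeq{}^\eta X$, and
Proposition~\ref{descent} gives the result.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a connected semilocal ring, $G$ a reductive $R$-group, and $X$ a flag scheme
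of $G$. Let $L$ be a finite \'etale $R$-algebra that is admissible for $G$. If
$X(L)\ne\emptyset$, then $X(R)\neq\emptyset$.

In particular, this holds for every Galois $R$-algebra whose degree is a product of
primes admissible for $G$.
\end{theorem}

\begin{proof}
Let $\Delta$ be the monodromy group of $L$, and let $\widetilde L$ be the corresponding
connected $\Delta$-Galois algebra. Take a chain as in Lemma~\ref{chain}, and put
$L_j=\widetilde L^{\Delta_j}$. Since $L$ has odd rank, the $2$-group $\Delta_0$ fixes a
point of its geometric fibre. This gives a homomorphism $L\to L_0$, so
$X(L_0)\neq\emptyset$. As $L_l=R$, it suffices to pass from $L_j$ to $L_{j+1}$.

We may therefore assume that the rank of $L$ is an admissible prime $p$ and that its
monodromy lies in the dihedral group $\Gamma$ of order $2p$. This means that
$L=S^{\langle\tau\rangle}$ for a $\Gamma$-Galois algebra $S$. This description is stable
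under base change. By \eqref{product}, we may then assume that $G$ is simple and simply
connected. If $X=\Spec R$ there is nothing to prove. Otherwise we are in
Setting~\ref{setting}, and Theorem~\ref{prime} applies.

For the last assertion, the monodromy group of a Galois algebra is a subgroup of its
Galois group. Here it has odd order, so it is solvable by \cite{FT}.
\end{proof}

We now return to algebras with involution, for which we refer to \cite{KMRT} over
fields and to \cite{CaF} over rings. A right ideal $I$ of an Azumaya algebra $A$ has
\emph{reduced rank} $k$ if it is a direct summand of rank $k\deg A$ over the centre. It
is \emph{isotropic} for an involution $\sigma$ if $\sigma(I)I=0$. For a quadratic pair
$(\sigma,f)$ one also requires $f$ to vanish on the symmetric elements of $I$. When $2$
is invertible, a quadratic pair is the same as an orthogonal involution.

\begin{corollary}\label{hermitian}
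Let $R$ be a connected semilocal ring. Let $L$ be a finite \'etale $R$-algebra of odd
rank whose monodromy group $\Delta$ is solvable and has no element of order $4$, for
example a Galois algebra of odd degree or a cubic \'etale algebra. Consider one of the
following:
\begin{enumerate}
\item[(S)] an Azumaya $R$-algebra $A$ with a symplectic involution;
\item[(Q)] an Azumaya $R$-algebra $A$ with a quadratic pair;
\item[(U)] an Azumaya algebra $A$ over a quadratic \'etale $R$-algebra, with a unitary
involution, such that $A$ is Brauer equivalent to an algebra of constant degree prime
to the odd part of $|\Delta|$.
\end{enumerate}
If $A\otimes L$ has an isotropic right ideal of reduced rank $k$, then so does $A$.
\end{corollary}

\begin{proof}
Let $G$ be the associated symplectic, special orthogonal or unitary group. In case (U),
the odd primes dividing $|\Delta|$ are admissible by Lemma~\ref{typeA}. In cases (S) and
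(Q) all odd primes are admissible. Indeed, the only factors of type $A$ that occur are of
type $A_1$ or $A_3$, and Lemma~\ref{typeA} splits them by algebras of $2$-power rank. In
type $D_4$, the group becomes inner over the quadratic discriminant algebra. Thus $L$ is
admissible. Replacing it by the algebra $L_0$ of the preceding proof, we may assume that
$L$ is connected.

Assume $k\geq1$, and let $X_k$ be the scheme of isotropic right ideals of reduced rank
$k$. By descent from the split case, $X_k$ is a flag scheme of $G$, except in case (Q)
with $2k=\deg A$. Apart from this exception, Theorem~\ref{main} applies directly.

In the exceptional case, $X_k$ maps to the spectrum of the discriminant algebra, with
fibres the two families of maximal isotropic ideals. The discriminant algebra splits over
$L$. Since $L$ has odd rank, it splits over $R$. Then $X_k$ is a disjoint union of two
flag schemes. As $L$ is connected, one of them has an $L$-point, and Theorem~\ref{main}
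applies to it.
\end{proof}

To translate this into forms, let $h$ be a nonsingular $(\pm1)$-hermitian form on a
finitely generated projective module $M$ over an Azumaya algebra with involution. Its
totally isotropic direct summands correspond to the isotropic right ideals of the
endomorphism algebra of $M$ with the adjoint involution. Suppose that $2\in R^\times$, or
that the adjoint involution is symplectic or unitary, and assume the condition in (U) in
the unitary case. Then $h$ and $h_L$ have totally isotropic direct summands of the same
constant reduced ranks. The same applies to generalized quadratic forms with an adjoint
quadratic pair. For a Galois extension of fields, this is \cite[Cor.~8.5]{No} for these
forms.

Our last corollary uses the absence of any hypothesis on the residue fields. Let $R(T)$
be the localization of $R[T]$ at the polynomials whose coefficients generate the unit
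ideal. It is semilocal and its residue fields are infinite. For quadrics, the following
statement is \cite[Lemma~3.1]{Tu}.

\begin{corollary}\label{nagata}
Let $X$ be a flag scheme of a reductive group $G$ over a connected semilocal ring $R$. If
$X(R(T))\ne\emptyset$, then $X(R)\neq\emptyset$.
\end{corollary}

\begin{proof}
The scheme $X$ has a point over $R[T,1/f]$ for some $f$ whose coefficients generate the
unit ideal. By Lemma~\ref{typeA}, all large primes are admissible for $G$. Choose an
admissible prime $q$ that is invertible in $R$. Let $\mathcal O_j$ be the integral closure
of $\ZZ[1/q]$ in the subfield of degree $q^j$ of $\mathbb Q(\mu_{q^{j+1}})$. Then
$R_j=R\otimes_{\ZZ[1/q]}\mathcal O_j$ is a cyclic Galois $R$-algebra of degree $q^j$.

If $k$ is a finite residue field of $R$, every residue field of $R_j$ above it has index
at most $q-1$ in $k(\mu_{q^{j+1}})$. Hence, for $j$ large, all residue fields of $R_j$ have
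more than $\deg f$ elements. By the Chinese remainder theorem, $f$ then takes a unit value
on $R_j$. Thus $X(R_j)\neq\emptyset$, and Theorem~\ref{main} applies.
\end{proof}

A conjecture of Colliot-Th\'el\`ene and Panin predicts that a flag scheme over a regular
semilocal domain has a point if it has one over the fraction field; see \cite{Ce}.
Corollary~\ref{nagata} reduces it, for every reductive group, to the case of infinite
residue fields.

\begin{remark}\label{limit}
The dihedral group enters the proof through the word \eqref{word}, whose conjugacy class is
defined over the base. We have no substitute for this word for general monodromy groups.
The first extensions not covered by Theorem~\ref{main} have degree $5$, with monodromy
group the Frobenius group of order $20$, the alternating group or the symmetric group. For
these extensions we do not know whether anisotropy of involutions of the first kind is
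preserved in arbitrary index, even when $R$ is a field.
\end{remark}

\end{document}
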